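\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\makeatletter
\renewcommand{\@seccntformat}[1]{\S\csname the#1\endcsname.\quad}
\makeatother

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{corollaryC}{Corollary C}
\newtheorem*{corollaryD}{Corollary D}
\newtheorem*{corollaryE}{Corollary E}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}[lemma]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\overline{\mathbb{F}}_q}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Out}{Out}

\title{On the Fitting height and the number of primes\\ in the orders of elements}
\author{Claude}
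\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a finite group of generalized Fitting height $h$. We prove that the
order of some element of $G$ is a product of at least $ch$ primes, counted with
multiplicity, where $c>0$ is an absolute constant. In fact, this holds for all
elements of $G$ except a proportion which is exponentially small in $h$. The
bounds of Hall--Higman type, which involve the exponent of $G$, thus hold, up
to a constant factor, for the order of a single random element. It follows that
$h$ is at most logarithmic in the average element order, and that $h$ is bounded
linearly in the number of prime factors of the order of a splitting
automorphism. We also extend Wilson's structure theorem for compact torsion
groups to profinite groups whose torsion elements form a set of positive Haar
measure. For solvable groups, the classification of finite simple groups is not
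used.
\end{abstract}

\noindent\textbf{MSC 2020:} 20D60, 20P05, 20D10, 20D45, 20E18

\noindent\textbf{Keywords:} element orders; prime divisors;
$\rho$--$\sigma$ problem; Fitting height; Hall--Higman theorem

\section{Introduction}\label{sec:intro}

Groups are finite unless they are called profinite.

For a positive integer $m$ let $\Omega(m)$ be the number of prime factors of
$m$, counted with multiplicity. For a group $G$ let $\rho(G)$ be the number of
distinct primes dividing $|G|$, let $\sigma(G)$ be the largest number of
distinct primes dividing an element order, and put
\[
\Sigma(G):=\max\bigl\{\,\Omega(o(g))\bigm| g\in G\,\bigr\}.
\]
We write $h^*(G)$ for the generalized Fitting height of $G$, the length of the
series obtained by iterating the generalized Fitting subgroup. If $G$ is
solvable, this is the Fitting height $h(G)$.

The $\rho$--$\sigma$ problem asks how much of a group can be seen in the order
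of one element. Keller \cite{Ke95c} bounded $\rho(G)$ linearly in $\sigma(G)$
for solvable $G$, and Jabara and Keller \cite{JK26} obtained the bound
$\rho(G)\le\lfloor\frac92\sigma(G)\rfloor+2$. This work proceeds through solvable
groups with elementary abelian Sylow subgroups. For these groups one element
also detects the Fitting height: we have $h(G)\le2\sigma(G)$ by
\cite[Lemma~3(c)]{Ke95a}; see \cite[Lemma~2]{JK26} for refinements.

In general, multiplicities have to be counted, since $\{2,3\}$-groups have
arbitrarily large Fitting height. The classical results here go back to Hall and
Higman \cite{HH56} and use the exponent of $G$, that is, all element orders at
once. Fumagalli, Leinen and Puglisi \cite{FLP22} showed that $h(G)$ is bounded
linearly in $\Omega(\exp G)$. As $\Omega(\exp G)\le\rho(G)\Sigma(G)$, this gives
a quadratic bound in terms of a single element.

\begin{center}
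\begin{tabular}{l|l|l}
\hline Solvable groups $G$ & Bound for $h(G)$ & References\\ \hline
with elementary abelian Sylow subgroups & $2\sigma(G)=2\Sigma(G)$ & \cite{Ke95a}\\
arbitrary & $O(\Omega(\exp G))$ & \cite{FLP22}\\
arbitrary & $O(\Sigma(G)^2)$ & \cite{FLP22} and \cite{Ke95c}\\ \hline
\end{tabular}

\medskip
Table 1
\end{center}

Our first result is a linear bound, which needs no solvability assumption.

\begin{theoremA}
For every group $G$ we have $h^*(G)\le1100\,\Sigma(G)$. More precisely, every
coset of $G'$ in $G$ contains an element $g$ with
\[
h^*(G)\le1008\,\Omega(o(g))+84 .
\]
\end{theoremA}

The main result of this paper says that such elements are typical.

\begin{theoremB}
Let $G$ be a group, and let $X$ be a nonempty union of cosets of $G'$ in $G$,
for instance $X=G$. Then
\[
\frac1{|X|}\sum_{g\in X}8^{-\Omega(o(g))}\le2\,e^{-h^*(G)/10^5}.
\]
\end{theoremB}

For example, the proportion of elements $g$ with
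$\Omega(o(g))\le10^{-6}h^*(G)$ is exponentially small in $h^*(G)$. Let
$\bar o(G):=|G|^{-1}\sum_{g\in G}o(g)$ be the average element order, as studied
in \cite{KMZ21}.

\begin{corollaryC}
Let $G$ be a group.
\begin{enumerate}[label=(\arabic*)]
\item If $\varepsilon>0$ and the equation $x^n=1$ has at least
$\varepsilon|G|$ solutions in $G$, then
$h^*(G)\le10^5\bigl(\Omega(n)\ln8+\ln(2/\varepsilon)\bigr)$.
\item We have $h^*(G)\le10^5\bigl(3\ln\bar o(G)+\ln2\bigr)$.
\end{enumerate}
\end{corollaryC}

Bors and Shalev \cite{BS21} bounded the nonsolvable length of groups which
satisfy certain words with probability at least $\varepsilon$. Part (1) covers
the equation $x^n=1$ for every $n$, and it controls the solvable layers as well.

An automorphism $\varphi$ of $G$ is \emph{$n$-splitting} if $\varphi^n=1$ and
$xx^\varphi\cdots x^{\varphi^{n-1}}=1$ for all $x\in G$. For $\varphi=1$ this
says that the exponent of $G$ divides $n$. At the other extreme, fixed point
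free automorphisms of order $n$ are $n$-splitting; for these see Dade
\cite{Da69}, the bound $7\,\Omega(n)^2$ of Jabara \cite{Ja17}, and the sharp
bound for groups of odd order in \cite{NCA}.

\begin{corollaryD}
If $G$ has an $n$-splitting automorphism, then $h^*(G)\le1100\,\Omega(n)$.
\end{corollaryD}

Finally, Wilson \cite{Wi83} proved that a profinite torsion group has a finite
series whose factors are pro-$p$ groups or Cartesian products of finite simple
groups. L\'evai and Pyber \cite{LP00} conjectured that if the solutions of
$x^n=1$ in a profinite group have positive Haar measure, then they include a
coset of an open subgroup. We obtain a series of Wilson's type directly from the
measure hypothesis.

\begin{corollaryE}
Let $G$ be a profinite group whose elements of finite order form a set of
positive Haar measure. Then $G$ has a finite series of closed normal subgroups
in which every factor is pronilpotent or a Cartesian product of nonabelian
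finite simple groups.
\end{corollaryE}

Theorem A and Corollaries C(2) and D have the correct order of magnitude (see
\S\ref{sec:further}), but the constants have not been optimized. Our results
concern the height of $G$; they do not determine the best constant in the bound
for $\rho(G)$ considered in \cite{JK26}.

In the proof we follow the cycles of a random element along a chain of
permutation actions of $G$, and we show that the cycle lengths acquire new prime
factors at a positive rate. Ab\'ert and Vir\'ag \cite{AV05} argued in this way
for iterated wreath products. In an arbitrary group, the layers are far from
being permutation modules, and the difficulty is to gain a prime without losing
those already collected. This is dealt with in \S\ref{sec:key} and
\S\ref{sec:class2}. Our chains are modelled on those of Dade \cite{Da69} and
Turull \cite{Tu84}. The classification of finite simple groups enters only
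through fact (b) below.

\section{Notation and preliminary results}\label{sec:prelim}

Groups act on the right. If $g$ permutes a set containing $x$, the
\emph{$g$-length} of $x$ is the length of the cycle of $g$ through $x$. For an
elementary abelian $p$-group $P$ we regard $\Irr(P)$ as an $\F_p$-space.

Let $P$ be a $p$-group, and let $M$ be an $\F_qP$-module for a prime $q\ne p$.
Identifying ordinary characters with Brauer characters, we have a decomposition
$M\otimes\Fq=\bigoplus_{\psi\in\Irr(P)}M_\psi$ into homogeneous components. We
say that $\psi$ \emph{occurs in $M$} if $M_\psi\ne0$, and that it \emph{occurs
in $x\in M$} if the component $x_\psi$ is nonzero. In the latter case $\psi$
occurs in every member of the orbit $x^P$, and the restriction of $\psi$ to
$C_P(x)$ contains the trivial character.

A group $G$ is \emph{quasinilpotent} if $G=F^*(G)$. We need the following facts.

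\begin{enumerate}[label=(\alph*)]
\item (See \cite[Chapter~X, \S13]{HB82}.) The subgroup $F^*(G)$ consists of the
elements which induce inner automorphisms on all chief factors of $G$. It is the
largest quasinilpotent normal subgroup of $G$, and it is the central product of
$F(G)$ and the components of $G$. There is a smallest normal subgroup $R(G)$
with quasinilpotent quotient. Its iterates $R^k(G)$ are preserved by
epimorphisms, and $h^*(G)$ is the least $k$ with $R^k(G)=1$. For
$N\trianglelefteq G$ we have $h^*(N)\le h^*(G)\le h^*(N)+h^*(G/N)$.
\item If $S$ is a nonabelian simple group, then $\Out(S)$ is solvable of derived
length at most $3$ (see \cite{GLS98}).
\item Let $P$ be a $p$-group with $P/Z(P)$ elementary abelian, and let
$\psi\in\Irr(P)$ lie over $\zeta\in\Irr(Z(P))$. Then $Z(\psi)$ is the radical of
the alternating form $(u,v)\mapsto\zeta([u,v])$. The symplectic space
$P/Z(\psi)$ has order $\psi(1)^2$, and $\psi$ vanishes outside $Z(\psi)$; see
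\cite[2.30 and 2.31]{Is76}.
\end{enumerate}

\begin{lemma}\label{lem:eigen}
Let $g$ be a permutation of a finite set $\Delta$. Suppose that $g$ cyclically
permutes $m$ independent nonzero subspaces of $\mathbb C\Delta$, and that $g^m$
has the eigenvalue $\epsilon$ on one of them. Then $g$ has a cycle on $\Delta$
of length divisible by $m\,o(\epsilon)$.
\end{lemma}

\begin{proof}
Every $m$-th root of $\epsilon$ is an eigenvalue of $g$, and one of these roots
has order $m\,o(\epsilon)$. The order of an eigenvalue of a permutation divides
the length of one of its cycles.
\end{proof}

The next lemma is known; compare \cite{GPS15}.

\begin{lemma}\label{lem:affine}
An invertible affine transformation $h$ of a finite affine space over $\F_p$ has
a cycle of length $o(h)$.
\end{lemma}

\begin{proof}
Regard $h$ as a linear map of a space $W$ preserving a nonzero linear form $f$,
the affine space being $f^{-1}(1)$. In each primary component $W_\alpha$ of $W$,
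the vectors whose annihilator in $\F_p[h]$ is larger than that of $W_\alpha$
form a proper subspace. Choose $w_\alpha$ outside this subspace. The form $f$
vanishes on all components except the unipotent one, and there we can arrange
$f(w_\alpha)=1$, since the vectors with this property span. Then $\sum w_\alpha$
is the required point.
\end{proof}

\begin{lemma}\label{lem:critical}
Let $t:=h^*(G)\ge2$ and $D:=R^{t-2}(G)$. Then $G$ has a chief factor $V/Z$ with
the following properties.
\begin{enumerate}[label=(\arabic*)]
\item $V\le R^{t-1}(G)\le G'$, and every normal subgroup of $G$ properly
contained in $V$ lies in $Z$.
\item If $I$ is the group of elements of $G$ inducing inner automorphisms on
$V/Z$, then $h^*(G/I)\ge t-1$.
\item $V$ is of one of three types:
\begin{enumerate}
\item[(A)] an elementary abelian $q$-group;
\item[(E)] a nonabelian $q$-group with $Z=Z(V)$;
\item[(S)] a central product of quasisimple groups which are permuted
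transitively by $G$, with $Z=Z(V)$.
\end{enumerate}
\item In types (A) and (E) we have $[Z,O^q(D)]=1$ and $[V,O^q(D)]=V$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $D$ is not quasinilpotent, some element of $D$ induces a noninner
automorphism on some chief factor $V/Z$ of $G$. Choose such a factor with $V$
minimal. Then $D\not\le I$, which gives (2). If $N<V$ is normal in $G$ and
$N\not\le Z$, then $N/(N\cap Z)$ is $G$-isomorphic to $V/Z$, against minimality.
If $V\not\le R(D)$, it follows that $V\cap R(D)\le Z$, so that $V/Z$ is
$G$-isomorphic to a chief factor of $G/R(D)$. This is impossible, as
$D/R(D)\le F^*(G/R(D))$. Hence (1) holds.

In particular, $V$ is quasinilpotent, and it is not generated by smaller normal
subgroups of $G$. So $V$ is a $q$-group or of type (S). Let $V$ be a $q$-group.
Then $D$ centralizes all chief factors of $G$ below $Z$, whence $[Z,O^q(D)]=1$.
The group $O^q(D)$ does not centralize $V/Z$, since $O_q(G/C_G(V/Z))=1$.
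Therefore $V=[V,O^q(D)]\le O^q(D)$ by (1), and $Z\le Z(V)$. If $V$ is
nonabelian, then $Z=Z(V)$. If $V$ is abelian, then $V^q\le Z$, and so
$V^q=[V^q,O^q(D)]=1$.
\end{proof}

For $V\trianglelefteq G$, $g\in G$ and $v\in V$ we shall often use the formula
\begin{equation}\label{eq:norm}
(gv)^m=g^mN_m(v),\qquad\text{where } N_m(v):=v^{g^{m-1}}\cdots v^gv .
\end{equation}

\begin{lemma}\label{lem:semisimple}
Let $G$ act faithfully on a finite set $\Delta$, and let $V\trianglelefteq G$ be
a central product of quasisimple groups. Suppose that $g\in G$ has a cycle of
length $m$ on the components of $V$. Then $g$ has a cycle on $\Delta$ of length
divisible by $m$. Moreover, for at least half of the elements $v\in V$, the
element $gv$ has a cycle on $\Delta$ whose length is a proper multiple of $m$.
\end{lemma}

\begin{proof}
Let $L$ be a component of $g$-length $m$. Being perfect, $L$ moves some
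$Z(V)$-orbit on $\Delta$. So $\mathbb C\Delta$ has an irreducible $V$-submodule
$U$ on which $Z(V)$ acts trivially and $L$ does not. Write $U=\bigotimes_KU_K$,
where $K$ runs over the components of $V$. Then $\dim U_L\ge3$. Let $a$ be the
$g$-length of the character of $U$, and put $l:=\operatorname{lcm}(a,m)$,
$k:=l/a$ and $h:=g^a$.

On the homogeneous component $U\otimes U'$ of $\mathbb C\Delta$, the element $h$
acts as $T\otimes T'$, where $T$ is a tensor product of linear isomorphisms
$U_K\to U_{K^h}$. Fix an eigenvector in $U'$, and one in the product of the
factors outside the $h$-cycle of $L$. We obtain an $h$-invariant subspace which
can be identified with $U_L^{\otimes k}$ in such a way that
\[
(u_1\otimes\dots\otimes u_k)h=u_kB\otimes u_1\otimes\dots\otimes u_{k-1}.
\]
Here conjugation by $B$ induces the action of $g^l$ on $L/Z(L)$. Some power of
$B$ is scalar, so $B$ has an eigenbasis $e_1,e_2,\dots$, with eigenvalues
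$\beta_1,\beta_2,\dots$. For $i=1,2$, the line through
$e_i\otimes e_3^{\otimes(k-1)}$ has $l$ independent translates under
$\langle g\rangle$, and $g^l$ acts on it as $\beta_i\beta_3^{k-1}$. By
Lemma~\ref{lem:eigen}, some cycle length of $g$ on $\Delta$ is a multiple of
$l$. If $g^l$ does not centralize $L/Z(L)$, we may assume that
$\beta_1\ne\beta_2$, and we get a proper multiple of $l$.

Replacing $g$ by $gv$ does not change $l$, so it remains to consider the case
$l=m$. Modulo $Z(V)$, the $L$-coordinate of $N_m(v)$ is a product of images of
$m$ different coordinates of $v$, and hence is uniformly distributed. By
\eqref{eq:norm}, $(gv)^m$ centralizes $L/Z(L)$ for at most $1/60$ of the
elements $v$.
\end{proof}

\section{A key tool}\label{sec:key}

By \eqref{eq:norm}, a cycle of length $l$ can be lengthened at random when the
norm $1+g+\dots+g^{l-1}$ does not vanish on it. The following proposition
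provides a vector which has a nonzero norm and a long cycle at the same time.

\begin{proposition}\label{prop:key}
Let $P$ be an elementary abelian normal $p$-subgroup of $G$, let $M$ be an
$\F_qG$-module for a prime $q\ne p$, and let $g\in G$. Suppose that
$\nu\in\Irr(P)$ has $g$-length $m$ and occurs in $x\in M$. Then there is a
vector $y\in x^P$, of $g$-length $l$ say, such that one of the following holds:
\begin{enumerate}[label=(\arabic*)]
\item $l$ is a proper multiple of $m$;
\item $l\in\{m,\,m/p,\,m/p^2\}$ and $y(1+g+\dots+g^{l-1})\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $C:=C_P(x)$. Let $k$ be the $g$-length of the set $x^P$. Then $h:=g^k$ acts
on $x^P$ as an affine transformation, of order $e$ say, whose linear part is the
action on $P/C$. By Lemma~\ref{lem:affine}, some point of $x^P$ has $g$-length
$ke$. As $\nu\in\Irr(P/C)$, we have $m\mid ke$. We may therefore assume that
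$m=ke$. Then $g^m$ fixes $x^P$ pointwise, and $\nu$ has $h$-length $e$.

Let $Y\le\Irr(P/C)$ be the $\F_p\langle h\rangle$-submodule generated by $\nu$,
and let $\Lambda$ be the subalgebra of $\End(Y)$ generated by $h$. The map
$z\mapsto\nu z$ is a bijection from $\Lambda$ to $Y$. We write $[z]$ for the
character $\nu z$, regarded as a function $P\to\Fq^\times$; thus $[1]=\nu$ and
$[z][z']=[z+z']$. The cyclic group $H$ of order $e$ induced by $h$ on $x^P$ can
be identified with a subgroup of $\Lambda^\times$. By coprime action we may
replace $x$ by a point of $x^P$ fixed by the Hall $p'$-subgroup of $H$. Put
\[
U:=\bigl\{z\in\Lambda\bigm|\nu z\in\nu^{\langle g\rangle}\bigr\}.
\]
If $\nu z=\nu^{g^i}$, then $g^i$ acts on $Y$ as $z$, because it commutes with
$h$. So $U$ is the image of the stabilizer of $Y$ in $\langle g\rangle$, and
hence a cyclic subgroup of $\Lambda^\times$.

\smallskip
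(i) Let $r\ne p$ be a prime divisor of $e$, and let $b_r\in H$ have order $r$.
The nonzero ideal $(b_r-1)\Lambda$ is generated by an idempotent. Choose a
primitive idempotent $\epsilon_r$ in it, and let $\mathcal E$ be the set of all
the $\epsilon_r$. If $v\in P$ and $b_r$ fixes $x^v$, then $b_r$ fixes $vC$, and
so $[\epsilon_r](v)=1$.

\smallskip
(ii) Suppose that $p^3\mid e$, let $b\in H$ have order $p^3$, and put
$J:=(b-1)\Lambda$. Then $J$ is nilpotent, and the group $1+J$ has exponent at
most $p^3$. As $(b-1)^{p^2}\ne0$, we have $\dim J\ge p^2\ge4$. Thus $1+J$ is not
cyclic, and we can choose $\eta\in J$ with $1-\eta\notin U$. If $b$ fixes $x^v$
and $x^{v'}$, then it fixes $v^{-1}v'C$, so that $[\eta](v)=[\eta](v')$. Hence
there is a constant $c\ne0$ such that $[\eta](v)=c$ whenever $b$ fixes $x^v$.

\smallskip
(iii) Consider the function
\[
\phi:=([\eta]-c)\prod_{\epsilon\in\mathcal E}([\epsilon]-1)
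\]
on $P$, where the first factor is omitted if $p^3\nmid e$. By (i) and (ii), if
$\phi(v)\ne0$, then the stabilizer of $x^v$ in $H$ has order dividing $p^2$. Let
$F(v)$ be the $\nu$-component of $x^v(1+g+\dots+g^{m-1})$. Then
\[
F(v)=\sum_{\mu\in\nu^{\langle g\rangle}}\mu(v)\,f_\mu
\]
with vectors $f_\mu$ independent of $v$, and $f_\nu=x_\nu\ne0$.

Expand $\phi F$ in terms of the characters of $P$. A term of the expansion
involves the character $\nu$ only if it comes from $\mu=[1-z]$, where $z$ is the
sum of a subset of $\mathcal E\cup\{\eta\}$ and $1-z\in U$. If this subset
contains an idempotent, then $1-z$ is not a unit, since the idempotents in
$\mathcal E$ are orthogonal and $\eta$ is nilpotent. The subset $\{\eta\}$ is
excluded by the choice of $\eta$. So only the empty subset contributes, and the
coefficient of $\nu$ in $\phi F$ is a nonzero multiple of $x_\nu$.

As distinct characters are linearly independent, there is a $v\in P$ with
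$\phi(v)F(v)\ne0$. The vector $y:=x^v$ has $g$-length $l\in\{m,m/p,m/p^2\}$, and
\[
\frac ml\,y(1+g+\dots+g^{l-1})=y(1+g+\dots+g^{m-1})\ne0 .\qedhere
\]
\end{proof}

\section{Subgroups of class two}\label{sec:class2}

In this section $P$ is a normal $p$-subgroup of $G$ with $P/Z(P)$ elementary
abelian, $g\in G$, $\psi\in\Irr(P)$, and $q\ne p$ is a prime. We put
\[
M(\psi):=\Irr(P/Z(\psi)),\qquad
m_g(\psi):=\min\bigl\{m\ge1\bigm|[P,g^m]\le\ker\psi\bigr\}.
\]
Thus $g^i$ fixes $\psi$ and centralizes $P/\ker\psi$ if and only if $m_g(\psi)$
divides $i$. We first show that $m_g(\psi)$ nearly divides a cycle length.

\begin{lemma}\label{lem:exit}
Suppose that $\psi$ occurs in a vector $x$ of an $\F_qG$-module. Then some point
of $x^P$ has a $g$-length $l$ such that $m_g(\psi)$ divides $p^2l$.
\end{lemma}

\begin{proof}
Put $Z:=Z(P)$ and $C:=C_P(x)$, and let $\zeta\in\Irr(Z)$ lie under $\psi$. The
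$Z$-orbits on $x^P$ form an affine space over $P/CZ$. By
Lemma~\ref{lem:affine}, there is a $Z$-orbit $\Delta\subseteq x^P$ whose
stabilizer in $\langle g\rangle$ centralizes $P/CZ$. The character $\zeta$ is
trivial on $C\cap Z$, and so is a constituent of $\mathbb C\Delta$. Applying
Lemma~\ref{lem:eigen} to a generator of this stabilizer and to the conjugates of
the $\zeta$-eigenspace, we find a point of $\Delta$ whose stabilizer in
$\langle g\rangle$ fixes $\zeta$. We may assume that this point is $x$, as this
does not change $CZ$. Let $l$ be its $g$-length, and put $u:=g^l$.

Now $u$ normalizes $C$ and $Z(\psi)$, preserves the form on
$\overline P:=P/Z(\psi)$, and centralizes $\overline P/\overline C$. Let
$\lambda$ be the linear character of $Z(\psi)$ under $\psi$. It is trivial on
$C\cap Z(\psi)$, so $\overline C$ is totally isotropic. Being dual to the
quotient $\overline P/\overline C^\perp$ of $\overline P/\overline C$, the space
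$\overline C$ is centralized by $u$. Hence $u^p$ centralizes $\overline P$.

Next, $\lambda^u\lambda^{-1}$ is a character of $Z(\psi)/(Z(\psi)\cap CZ)$, an
elementary abelian group centralized by $u$. So $u^p$ fixes $\lambda$, and
therefore $\psi$. It centralizes both $Z(\psi)/\ker\psi$ and $\overline P$, and
it follows that $u^{p^2}$ centralizes $P/\ker\psi$.
\end{proof}

The dimension count in the next proof goes back to Hall and Higman \cite{HH56}.

\begin{lemma}\label{lem:minpol}
Let $Q$ be an $r$-group of automorphisms of $P/Z(P)$, where $r\ne p$ is a prime
and $Q/Z(Q)$ is elementary abelian. Suppose that $g$ normalizes $Q$, that
$M(\psi)$ is $Q$-invariant, and that $\theta\in\Irr(Q)$ occurs in $M(\psi)$.
\begin{enumerate}[label=(\arabic*)]
\item $m_g(\theta)$ divides $m_g(\psi)$.
\item Suppose that $\theta(1)\ge200$ and $m_g(\theta)=m_g(\psi)=:m$. Then the
minimal polynomial of $g$ has degree at least $m$ on every
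$\F_q[P\langle g\rangle]$-module $Y$ in which $\psi$ occurs.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The element $u:=g^{m_g(\psi)}$ centralizes $M(\psi)$. So does $[Q,u]$, which
therefore lies in $\ker\theta$.

(2) Let $a$ be the $g$-length of $\psi$, and put $h:=g^a$ and $e:=m/a$. As $g$
cyclically permutes $a$ homogeneous components of $Y\otimes\Fq$, it suffices to
show that the minimal polynomial of $h$ on $Y_\psi$ has degree at least $e$. We
may assume that $e>1$.

Let $k$ be the $h$-length of $\theta$, and put $z:=k\theta(1)\ge200$. Then $h^k$
induces an automorphism of order $e/k$ on $Q/\ker\theta$ which is trivial on the
center. Its order on $Q/Z(\theta)$ is less than $\theta(1)^2$, so that
$e/k\le r\theta(1)^2\le\theta(1)^3$. Thus $e\le z^3$.

We claim that for $b=h^i$ with $0<i<e$, the fixed space of $b$ on $M(\psi)$ has
codimension at least $z/4$. Consider the homogeneous components belonging to the
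$k$ conjugates of $\theta$ under $\langle h\rangle$; their sum has dimension at
least $z$. If $b$ moves $\theta$, it moves all of them, and the claim is clear.
Otherwise let $W$ be one of them, belonging to $\theta'$ say. There is a $v\in Q$
with $[v,b]\notin\ker\theta'$. On $W$, the element $[v,b]$ is either a scalar
different from $1$, or is conjugate to a multiple of itself by such a scalar. So
its fixed space has dimension at most $\frac12\dim W$. It contains
$C_W(b)\cap C_W(b^v)$, whence $\dim C_W(b)\le\frac34\dim W$. The claim follows.

Put $d:=\psi(1)$. By duality, each such $b$ fixes at most $2^{-z/4}d^2$ elements
of $P/Z(\psi)$. As $2^{z/4}>z^6\ge e^2$, the number of $\langle h\rangle$-orbits
on $P/Z(\psi)$ is at most
\[
\frac{d^2}{e}\Bigl(1+\frac{e-1}{e^2}\Bigr)<\frac{d^2}{e-1}.
\]

Write $Y_\psi=U\otimes U'$, where $U$ is the irreducible $\Fq P$-module
belonging to $\psi$; then $h$ acts as $T\otimes T'$. By (c), $\End(U)$ is the
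direct sum of $d^2$ lines indexed by $P/Z(\psi)$, and conjugation by $T$
permutes these lines as $h$ does. Hence the centralizer of $T$ in $\End(U)$ has
dimension less than $d^2/(e-1)$. On the other hand, if $n_1\ge n_2\ge\cdots$ are
the degrees of the invariant factors of $T$, this dimension equals
\[
\sum_{i,j}\min\{n_i,n_j\}\ge\sum_{i,j}\frac{n_in_j}{n_1}=\frac{d^2}{n_1}.
\]
So $n_1\ge e$. Tensoring $U$ with an eigenvector of $T'$ completes the proof.
\end{proof}

\section{A chain of permutation actions}\label{sec:chain}

Let $G$ be a group. We construct transitive $G$-sets $\Delta_0,\dots,\Delta_s$.
We denote by $G_i$ the permutation group induced by $G$ on $\Delta_i$, and we
put $t_i:=h^*(G_i)$.

Let $\Delta_0$ be the regular $G$-set. Suppose that $\Delta_i$ has been defined.
If $t_i\le1$, put $s:=i$ and stop. Otherwise apply Lemma~\ref{lem:critical} to
$G_i$, obtaining subgroups $V_i$, $Z_i$ and $D_i$. If $V_i$ is solvable, let
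$p_i$ be the prime dividing its order; in this case $\Delta_{i+1}$ will consist
of linear characters of $V_i$, and $M_i$ will denote the $\F_{p_i}$-space which
they span. Fix $\delta\in\Delta_i$, and let $C$ be its stabilizer in $V_i$. Note
that $C$ contains no nontrivial normal subgroup of $G_i$.

\begin{enumerate}
\item[(A)] If $V_i$ is of type (A), choose $1\ne\nu\in\Irr(V_i/C)$. If $i\ge1$
and $V_{i-1}$ is solvable with $p_{i-1}\ne p_i$, choose $\nu$ so that it occurs
in the vector $\delta\in M_{i-1}$. Put $\Delta_{i+1}:=\nu^G$.
\item[(E)] If $V_i$ is of type (E), choose a nonlinear $\psi\in\Irr(V_i)$ lying
over the trivial character of $C$. If $i\ge1$ and $V_{i-1}$ is of type (E) as
well, choose $\psi$ so that it occurs in $\delta\in M_{i-1}$. (In that case
$M_{i-1}$ is a faithful irreducible $G_i$-module, so all characters of $V_i$
occurring in it are nonlinear.) As $CZ(\psi)/\ker\psi$ is abelian, we have
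$CZ(\psi)<V_i$. Choose $1\ne\nu\in\Irr(V_i/CZ(\psi))$, and put
$\Delta_{i+1}:=\nu^G$. Here $M_i=\Irr(V_i/Z_i)$.
\item[(S)] If $V_i$ is of type (S), let $\Delta_{i+1}$ be the set of its
components.
\end{enumerate}

In all cases $G_{i+1}$ is a quotient of $G_i/V_i$, so the process terminates.

\begin{lemma}\label{lem:chain}
Let $0\le i<s$.
\begin{enumerate}[label=(\arabic*)]
\item We have $t_i-4\le t_{i+1}\le t_i$, and $t_{i+1}\ge t_i-1$ if $V_i$ is
solvable.
\item Let $i+1<s$, and let $V_i$ and $V_{i+1}$ be solvable. If $t_{i+1}<t_i$ or
$V_i$ is of type (E), then $p_{i+1}\ne p_i$.
\item Let $i+1<s$, and let $V_i$ and $V_{i+1}$ be of type (E). Then $M(\psi)$ is
a self-dual $V_{i+1}$-submodule of $M_i$ for every $\psi\in\Irr(V_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $N$ be the kernel of $G_i$ on $\Delta_{i+1}$, and let $I$ be as in
Lemma~\ref{lem:critical}(2). If $V_i$ is solvable, then
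Lemma~\ref{lem:critical}(1) shows that $M_i=\Irr(V_i/Y)$ for a normal subgroup
$Y\le Z_i$ of $G_i$, so that $N\le I$. In type (S), the group $N/I$ embeds in a
direct power of $\Out(S)$ for a simple group $S$, and (b) applies.

(2) Put $q:=p_i$. In type (E), the module $M_i$ is faithful and irreducible for
$G_{i+1}$, so $O_q(G_{i+1})=1$. Now let $t_{i+1}=t_i-1$. The image of $D_i$ in
$G_{i+1}$ is $\overline D=R^{t_{i+1}-1}(G_{i+1})$, which is quasinilpotent and
contains $V_{i+1}$. If $V_{i+1}$ is a $q$-group, then it commutes with
$O^q(\overline D)$ and centralizes $V_i/Z_i$. By Lemma~\ref{lem:critical}(4) and
the three subgroups lemma, it centralizes $[V_i/Y,O^q(\overline D)]=V_i/Y$. This
contradicts the faithfulness of $M_i$.

(3) By (1), the group $V_{i+1}\le R^{t_{i+1}-1}(G_{i+1})$ lies in the image of
$D_i$, and by (2) even in that of $O^{p_i}(D_i)$. The latter group centralizes
$Z_i$, so it preserves the form described in (c) and its radical $Z(\psi)$.
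\end{proof}

A \emph{weight} is a function $w$ on the positive integers such that
$w(ab)=w(a)+w(b)$ and $w(p)\in\{1,3\}$ for every prime $p$. We fix a weight $w$,
and for $g\in G$ we put
\[
\Phi_i(g):=\max\bigl\{w(l)\bigm| g\text{ has a cycle of length $l$ on }
\Delta_i\bigr\}.
\]
This depends only on the image $g_i$ of $g$ in $G_i$, and
$\Phi_0(g)=w(o(g))\le3\,\Omega(o(g))$.

\begin{lemma}\label{lem:monotone}
We have $\Phi_i(g)\ge\Phi_{i+1}(g)$ for all $g\in G$ and $0\le i<s$.
\end{lemma}

\begin{proof}
In type (S) use Lemma~\ref{lem:semisimple}. Otherwise every
$\nu\in\Delta_{i+1}$ is a constituent of the $V_i$-module $\mathbb C\Delta_i$.
The corresponding eigenspaces are permuted by $g$ in the same way as
$\Delta_{i+1}$, and Lemma~\ref{lem:eigen} applies.
\end{proof}

We call an interval $[a,b]$ of integers with $0\le a\le b<s$ a \emph{site} in
each of the following cases:
\begin{enumerate}[label=(S\arabic*)]
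\item $b=a$, and $V_a$ is of type (S);
\item $b=a+1$, the group $V_a$ is solvable, $V_b$ is of type (A), and
$p_a\ne p_b$;
\item $b=a+19$, and $V_a,\dots,V_b$ are all of type (E).
\end{enumerate}
All sites of the first and third kind are called \emph{good}. A site of the
second kind is \emph{good} if $w(p_a)=3$ and $w(p_b)=1$.

\begin{proposition}\label{prop:gain}
Let $g$ be uniformly distributed in a coset of $G'$, and let $[a,b]$ be a good
site. Then, conditionally on any value of $g_{b+1}$, we have
$\Phi_a(g)>\Phi_{b+1}(g)$ with probability at least $2^{-7}$.
\end{proposition}

\begin{proof}
The element $g_i$ is uniformly distributed in a coset of $G_i'$. The group $V_i$
lies in $G_i'$ and in the kernel of $G_i\to G_{i+1}$. Therefore:
\begin{equation}\label{eq:uniform}
\text{given $g_{i+1}$, the element $g_i$ is uniform on a union of cosets of }V_i.
\end{equation}
Fix $g_{b+1}$, and choose $\nu\in\Delta_{b+1}$ of $g$-length $m$ with
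$w(m)=\Phi_{b+1}(g)$. In case (S1) the assertion follows from
\eqref{eq:uniform} and Lemma~\ref{lem:semisimple}.

\smallskip
\emph{Case} (S2). Put $p:=p_b$ and $q:=p_a$. By construction, $\nu$ occurs in
some vector of $\Delta_b\subseteq M_a$. Let $y\in\Delta_b$ and $l$ be given by
Proposition~\ref{prop:key}, applied to $G_b$, $V_b$ and $M_a$. They can be
chosen to depend only on $g_b$. If $l$ is a proper multiple of $m$, then already
$\Phi_b(g)>\Phi_{b+1}(g)$.

Otherwise $w(l)\ge w(m)-2$, and $v\mapsto y(N_l(v))$ is a linear character of
$V_a$ of order $q$. Let $\epsilon$ be an eigenvalue of $g^l$ on the
$y$-eigenspace of $V_a$ in $\mathbb C\Delta_a$. By \eqref{eq:norm}, the element
$(g_av)^l$ has the eigenvalue $\epsilon\,y(N_l(v))$ on this space. For a
proportion at least $1-1/q$ of the elements $v\in V_a$, the order of this
eigenvalue is divisible by $q$. For these $v$, Lemma~\ref{lem:eigen} shows that
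$g_av$ has a cycle on $\Delta_a$ of length divisible by $lq$. As
$w(lq)\ge w(m)+1$, the assertion follows from \eqref{eq:uniform}.

\smallskip
\emph{Case} (S3). We choose characters $\psi_j\in\Irr(V_j)$, for
$j=b,b-1,\dots,a+1$, such that $\psi_j$ occurs in $M_{j-1}$. By construction we
can take $\psi_b$ with $\nu\in M(\psi_b)$. For $j<b$, the sum of the spaces
$M(\psi)$, over all $\psi\in\Irr(V_j)$ occurring in $M_{j-1}$, is a nonzero
$G$-submodule of $M_j$, and so equals $M_j$. In view of
Lemma~\ref{lem:chain}(3), we can thus choose $\psi_j$ so that $\psi_{j+1}$
occurs in $M(\psi_j)$. These choices depend only on $\nu$.

We have
\[
\psi_j(1)^2=|M(\psi_j)|\ge3^{\psi_{j+1}(1)}\qquad(a<j<b).
\]
This is clear if $p_j\ge3$. If $p_j=2$, then $V_{j+1}$ has odd order, so that
$\psi_{j+1}\ne\overline{\psi_{j+1}}$, and both characters occur in the self-dual
module $M(\psi_j)$. The degrees of $\psi_b,\dots,\psi_{b-3}$ are therefore at
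least $2,3,6,27$, and $\psi_j(1)\ge200$ for $a<j\le b-4=a+15$.

Put $m_j:=m_g(\psi_j)$; this depends only on $g_j$. Clearly $m\mid m_b$, and
$m_{j+1}\mid m_j$ by Lemma~\ref{lem:minpol}(1). We claim that for
$a<j\le a+13$, conditionally on any value of $g_{j+1}$, we have
$m_j\ne m_{j+2}$ with probability at least $\frac12$.

To see this, we may assume that $m_{j+1}=m_{j+2}=:n$. Apply
Lemma~\ref{lem:minpol}(2) with $P=V_{j+1}$ and $Q=V_{j+2}$ to the module
$Y:=\sum_iM(\psi_j)^{g^i}\le M_j$. It shows that $1+g+\dots+g^{n-1}$ does not
annihilate $Y$, and hence does not annihilate $M(\psi_j)$. So there is an
$x\in M(\psi_j)$ such that $\tau(v):=x(N_n(v))$ defines a nontrivial linear
character of $V_j$. Suppose that $v,v'\in V_j$, and that both $(g_jv)^n$ and
$(g_jv')^n$ fix $\psi_j$ and centralize $V_j/\ker\psi_j$. By \eqref{eq:norm} we
have $N_n(v)^{-1}N_n(v')\in Z(\psi_j)$, whence $\tau(v)=\tau(v')$. Thus $m_j=n$
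holds for at most half of the elements of any coset of $V_j$, and the claim
follows from \eqref{eq:uniform}.

Apply the claim successively for the seven values $j=a+13,a+11,\dots,a+1$. With
probability at least $2^{-7}$ we obtain $w(m_{a+1})\ge w(m)+7$. As
$\Delta_{a+1}$ spans $M_a$, the character $\psi_{a+1}$ occurs in some vector of
$\Delta_{a+1}$. Lemma~\ref{lem:exit} now gives
$\Phi_a(g)\ge\Phi_{a+1}(g)\ge w(m_{a+1})-6>w(m)$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorems A and B]
Put $h:=h^*(G)$, and use the chain of \S\ref{sec:chain}. We first show that if
$t_{i+1}<t_i$ and $i+20<s$, then $[i,i+20]$ contains a site. We may assume that
$V_i,\dots,V_{i+20}$ are solvable. If $V_{i+1},\dots,V_{i+20}$ are all of type
(E), we have a site of the third kind. Otherwise let $j>i$ be minimal such that
$V_j$ is of type (A). Then $j-1=i$ or $V_{j-1}$ is of type (E), so that
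$[j-1,j]$ is a site by Lemma~\ref{lem:chain}(2).

By Lemma~\ref{lem:chain}(1), there are at least $(h-1)/4$ indices $i<s$ with
$t_{i+1}<t_i$. Divide them into consecutive sets of $21$, discarding the
remainder, and apply the previous paragraph to the first index in each set. This
yields at least $\lfloor(h-1)/84\rfloor$ pairwise disjoint sites. If the values
$w(p)\in\{1,3\}$ are chosen independently and uniformly, each site is good with
probability at least $\frac14$. So for some weight $w$ there are $u$ pairwise
disjoint good sites, where
\begin{equation}\label{eq:u}
u\ge\frac{h-84}{336}.
\end{equation}

Let $g$ be uniformly distributed in a coset of $G'$, and reveal
$g_s,g_{s-1},\dots,g_0$ in this order. By Lemma~\ref{lem:monotone}, the integers
$\Phi_s(g),\dots,\Phi_0(g)$ are nonnegative and nondecreasing. By
Proposition~\ref{prop:gain}, with positive probability they increase at each of
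the $u$ sites. For such an element $g$ we have
$3\,\Omega(o(g))\ge\Phi_0(g)\ge u$, and \eqref{eq:u} gives
$h\le1008\,\Omega(o(g))+84$. As $\Sigma(G)\ge1$ for $G\ne1$, Theorem A follows.

Moreover, for each of our sites $[a,b]$, Proposition~\ref{prop:gain} gives
\[
\mathbb E\bigl[2^{-\Phi_a(g)}\bigm|g_{b+1}\bigr]\le(1-2^{-8})\,2^{-\Phi_{b+1}(g)}.
\]
Hence
\[
\mathbb E\bigl[8^{-\Omega(o(g))}\bigr]\le\mathbb E\bigl[2^{-\Phi_0(g)}\bigr]
\le e^{-u/256}\le e^{-(h-84)/86016}\le2\,e^{-h/10^5}.
\]
Averaging over the cosets contained in $X$ proves Theorem B.
\end{proof}

\begin{proof}[Proof of Corollary C]
Take $X=G$ in Theorem B. In (1), the left hand side is at least
$\varepsilon\,8^{-\Omega(n)}$. For (2), note that $8^{-\Omega(m)}\ge m^{-3}$, so
that the left hand side is at least $\bar o(G)^{-3}$ by convexity. Now take
logarithms.
\end{proof}

\begin{proof}[Proof of Corollary D]
We may assume that $G\ne1$, so that $n>1$. Put
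$\Gamma:=G\rtimes\langle\varphi\rangle$. Every element of the coset
$G\varphi^{-1}$ has order dividing $n$, and this coset contains a coset of
$\Gamma'$. By Theorem A,
$h^*(G)\le h^*(\Gamma)\le1008\,\Omega(n)+84\le1100\,\Omega(n)$.
\end{proof}

\begin{proof}[Proof of Corollary E]
For some $n$, the closed set of solutions of $x^n=1$ has measure
$\varepsilon>0$. By Corollary C(1), there is an $h$ such that $R^h(G/N)=1$ for
all open normal subgroups $N$ of $G$. In each $G/N$, refine the series of the
subgroups $R^k(G/N)$ by the preimages of the Fitting subgroups of its factors.
The factors of the refined series are alternately direct products of nonabelian
simple groups and nilpotent groups. An epimorphism of quasinilpotent groups maps
the Fitting subgroup onto the Fitting subgroup, so these series are mapped onto
each other by the maps of the inverse system. Their inverse limit is the
required series, since an inverse limit of finite direct products of nonabelian
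simple groups along epimorphisms is a Cartesian product of such groups.
\end{proof}

\section{Further remarks}\label{sec:further}

\begin{remark}\label{rem:lower}
Let $W_1:=C_2$, and let $W_{k+1}$ be the regular wreath product $C_p\wr W_k$,
where $p=3$ for odd $k$ and $p=2$ for even $k$. By induction, $F(W_{k+1})$ is the
base group, so $h(W_k)=k$. The exponent of $W_k$ is a product of at most $k$
primes from $\{2,3\}$. Hence $\Sigma(W_k)\le k$ and $\bar o(W_k)\le3^k$. So
Theorem A and Corollaries C(2) and D are best possible up to the values of the
constants.
\end{remark}

\begin{remark}
Theorem B has no analogue for $\rho(G)$. In a Frobenius group with cyclic kernel
and complement of prime order $p$, a proportion $1-1/p$ of the elements have
order $p$, however many primes divide the order of the kernel. For solvable
groups with elementary abelian Sylow subgroups, on the other hand, all element
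orders are squarefree. Theorem B then shows that most elements have orders
divisible by a number of distinct primes which is at least linear in $h(G)$.
\end{remark}

By Remark~\ref{rem:lower}, the constant in Theorem A cannot be smaller than $1$.

\begin{question}
Is it true that $h^*(G)\le(1+o(1))\,\Sigma(G)$ as $\Sigma(G)\to\infty$?
\end{question}

For solvable $G$, the sum of the $p$-lengths $l_p(G)$ over all primes $p$ is at
least $\rho(G)$. A positive answer to the next question would therefore contain
both the linear bound of \cite{Ke95c} and a single-element form of the
Hall--Higman bounds for all primes at once.

\begin{question}
Is there a constant $C$ such that $\sum_pl_p(G)\le C\,\Sigma(G)$ for every
solvable group $G$?
\end{question}

\end{document}
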